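# A short proof of two-point concentration for reconstructing random pictures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan and Yap showed that the threshold for reconstructing a random binary $n\times n$ picture from its $k\times k$ subpictures is concentrated on two consecutive values of $k$. We give a short, self-contained proof that uses no reconstruction algorithm. It also gives a little more: $k\ge\sqrt{2\log_2 n}+\frac13+\varepsilon$ suffices, even if the multiplicities of the subpictures are unknown. The best previous bound had $\frac12$ in place of $\frac13$.

## 1. Introduction

A *picture* is a map from $\Lambda=\{1,\dots,n\}^2$ to $\{0,1\}$. Its *$k$-cards* are its contiguous $k\times k$ subarrays, with their positions forgotten, and its *$k$-deck* is the multiset of its $k$-cards. A picture is *reconstructible* from its $k$-deck if no other picture has the same $k$-deck.

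Throughout, $P$ is a uniformly random picture, and "whp" means with probability tending to $1$ as $n\to\infty$. Put
$$\kappa=\sqrt{2\log_2 n},$$
and let $k_c$ be the integer nearest to $\kappa$.

**Theorem 1** (Narayanan and Yap [6]). *Let $1\le k\le n$. If $k<k_c$, then whp $P$ is not reconstructible from its $k$-deck. If $k>k_c$, then whp it is.*

### Previous work

Mossel and Ross [5] posed the problem and found the threshold up to a constant factor. Ding and Liu [3] showed that it is $(1+o(1))\kappa$. Narayanan and Yap [6] obtained two-point concentration from an algorithm with three kinds of extension step, which they analysed using constraint graphs and interface paths.

The sharpest earlier result, and the simplest earlier proof of two-point concentration that I know, are due to Demidovich, Panichkin and Zhukovskii [2]; see [4] for a recent account. In the present setting they prove non-reconstructibility for $k\le\kappa-\varepsilon$ and reconstructibility for $k\ge\kappa+\frac12+\varepsilon$. Their proof avoids interface paths. It uses a lemma on paths in an auxiliary digraph, an exploration algorithm with naive and look-ahead steps, an error analysis for each kind of step, and additional verification runs to deduce uniqueness.

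### What is new

We give a shorter proof of the following stronger statement. Part (i) is known [2], and part (ii) is new.

**Theorem 2.** *Fix $\varepsilon>0$.*

*(i) If $1\le k\le\kappa-\varepsilon$, then whp $P$ is not reconstructible from its $k$-deck.*

*(ii) If $\kappa+\frac13+\varepsilon\le k\le n$, then whp no other picture has the same set of $k$-cards as $P$.*

Since $|k_c-\kappa|\le\frac12$, Theorem 1 follows by taking $\varepsilon=\frac16$.

The improved constant matters for Theorem 1 as stated. The proof in [6] uses the condition $kn^22^{k-k^2}\to0$, which does not always follow from $k>k_c$. For example, if $n=2^{k(k-1)/2}$, then $k=k_c+1$ but $kn^22^{k-k^2}=k$. Along this sequence $k-\kappa\to\frac12$, so the theorem of [2] does not apply either. This rounding issue does not affect two-point concentration itself, and Theorem 2 covers these cases too.

To prove (ii), we lay a second picture with the same cards on top of $P$ and look at the $k\times k$ windows on the frontier between agreement and disagreement. The key observation is that, in a box of side $O(k)$, these windows contain only $O(k)$ errors altogether. We can therefore take a union bound over all possible sets of such errors at negligible cost. The whole proof consists of one elementary estimate (Section 3), two union bounds (Sections 4 and 5), and a short deterministic argument (Section 6). It relies on no outside results. Unlike [2], we do not give an efficient algorithm or treat higher dimensions.

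Several ideas are borrowed. The counting proof of (i) is that of [6, 2]. Looking at the interface between correct and incorrect windows, in the style of Peierls, comes from [6]. Recognising a corner because it cannot be extended outwards, and using the $k$ parallel windows through one cell, both appear in [3]. Union bounds over small consistent assemblies were used for random jigsaws in [1, 7].

## 2. Proof of Theorem 2(i)

A deck is specified by the multiplicities of the $2^{k^2}$ possible cards, so there are at most $(n^2+1)^{2^{k^2}}$ decks. Since $n^2=2^{\kappa^2}$ and $k^2\le\kappa^2-\varepsilon\kappa$, the binary logarithm of this number is at most
$$2^{k^2}(\kappa^2+1)\le n^2\,2^{-\varepsilon\kappa}(\kappa^2+1)=o(n^2).$$
Distinct reconstructible pictures have distinct decks, so at most $2^{o(n^2)}$ of the $2^{n^2}$ pictures are reconstructible. ∎

## 3. The basic estimate

The rest of the paper proves (ii). The set of $k$-cards determines the set of $k'$-cards for every $k'\le k$. We may therefore assume that $\varepsilon\le\frac16$ and $k=\lceil\kappa+\frac13+\varepsilon\rceil$, so that $k\to\infty$ and $k=o(n)$. We take $n$ to be large throughout.

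Put $\alpha=\frac23+\varepsilon$. Then $\kappa^2\le(k-\frac13-\varepsilon)^2\le k^2-\alpha k$, so
$$n^2\le 2^{k^2-\alpha k},\qquad \tfrac23<\alpha<1. \tag{1}$$

A *window* is a $k\times k$ square of cells in $\mathbb Z^2$. We write $R[W]$ for the $k\times k$ array that a colouring $R$ shows on a window $W$. For convenience, extend $P$ to all of $\mathbb Z^2$ by independent fair bits. The cards of $P$ are still only the arrays $P[V]$ with $V\subseteq\Lambda$.

A *chain* is a sequence of windows in which each window has at least $k-1$ cells lying in no earlier window. A subsequence of a chain is again a chain.

For a set $E$ of cells, let $P^E$ be $P$ with the bits in $E$ flipped. Given $E$, a *source* of a window $W$ is a window $V\subseteq\Lambda$ such that
$$V\ne W\quad\text{and}\quad P[V]=P^E[W].$$

**Lemma 3.** *Fix a square $B\subset\mathbb Z^2$ of side at most $6k+1$, a set $E\subseteq B$, and a chain $W_1,\dots,W_m$ in $B$ with $1\le m\le 2k$. Call a source* far *if it is disjoint from $B$, and* near *otherwise. Then*

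*(a) $\mathbb P(\text{every }W_i\text{ has a far source})\le 2^{(1-\alpha k)m}$;*

*(b) $\mathbb P(\text{every }W_i\text{ has a near source})\le (7k)^{2m}\,2^{-k^2-(k-1)(\lceil m/2\rceil-1)}$.*

*Proof.* (a) Fix windows $V_1,\dots,V_m\subseteq\Lambda\setminus B$, and let $A_i$ be the event $P[V_i]=P^E[W_i]$. We bound the probability of $A_i$ given $A_1,\dots,A_{i-1}$.

- Suppose $V_i$ is disjoint from all earlier $V_j$. Its cells lie outside $W_i$ and play no part in the earlier events, so the conditional probability is $2^{-k^2}$. There are at most $n^2$ such $V_i$.
- Suppose $V_i$ meets an earlier $V_j$. At least $k-1$ cells of $W_i$ lie in no earlier $W_j$. Being in $B$, they also lie in none of $V_1,\dots,V_i$. So the conditional probability is at most $2^{1-k}$. There are at most $m(2k-1)^2\le 8k^3$ such $V_i$.

Summing over $V_m$, then over $V_{m-1}$, and so on, gives the bound $(n^22^{-k^2}+8k^32^{1-k})^m$. By (1), each of the two terms is at most $2^{-\alpha k}$.

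(b) There are at most $(7k)^{2m}$ ways to choose windows $V_i=W_i+d_i$ that meet $B$ and have $d_i\neq0$. Fix one choice. We must bound the probability that
$$P^E(u)=P(u+d_i)\qquad\text{for all } i \text{ and all } u\in W_i. \tag{2}$$
In either the lexicographic order on $\mathbb Z^2$ or its reverse, at least $\lceil m/2\rceil$ of the vectors $d_i$ precede $0$. Let $U$ be the union of the corresponding windows $W_i$. They form a chain, so
$$|U|\ge k^2+(k-1)(\lceil m/2\rceil-1).$$
Reveal the finitely many bits involved in (2) in the chosen order. For each $u\in U$, (2) prescribes $P(u)$ in terms of a bit already revealed. Hence (2) has probability at most $2^{-|U|}$. ∎

## 4. The corners

A *box* is a square of side $6k+1$ contained in $\Lambda$. The four *corner boxes* are those containing a corner cell of $\Lambda$.

A *rival* is a picture $Q$ with the same set of cards as $P$. Given $Q$, an *error* is a cell of $\Lambda$ at which $Q$ differs from $P$. A subset of $\Lambda$ is *clean* if it contains no error, and *dirty* otherwise. We must show that whp no rival has an error.

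**Lemma 4.** *Whp, for every rival, the four corner boxes are clean.*

*Proof.* Fix a window $W\subseteq\Lambda$ and a square $S\supset W$ of side $k+1$, not necessarily inside $\Lambda$. A *completion* of $(W,S)$ is a colouring of $S$ that agrees with $P$ on $W$ and shows a card of $P$ on each of the four windows of $S$.

Every completion is the restriction of $P^E$ to $S$ for some $E\subseteq S\setminus W$. Call a window of $S$ *false* if it meets $E$ or is not contained in $\Lambda$. In a completion, every false window has a source.

The three windows of $S$ other than $W$ form a chain if the one diagonally opposite $W$ is listed second. Fix one of the seven nonempty subsets of these three, of size $m$ say, as the set of false windows. The other $4-m$ windows avoid $E$, and they cover all but at most $(m-1)k+1$ cells of $S$. So there are at most $2^{(m-1)k+1}$ choices for $E$.

Either all $m$ false windows have far sources, or one of them has a near source. By Lemma 3 with $B=S$, the probability that some completion has a false window is therefore at most
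$$7\max_{1\le m\le3}\,2^{(m-1)k+1}\Big(2^{(1-\alpha k)m}+3(7k)^22^{-k^2}\Big)=O\big(2^{-(3\alpha-2)k}\big).$$
There are $O(k^2)$ pairs $(W,S)$ with $W$ in a corner box, and $3\alpha>2$. So whp no completion of any such pair has a false window. Assume this, and let $Q$ be a rival.

Let $W$ be the top-left window of $\Lambda$. Then $P[W]=Q[W']$ for some window $W'\subseteq\Lambda$. Suppose $W'\ne W$. Then $W'$ lies in a square $S'\subseteq\Lambda$ of side $k+1$ that has a row above $W'$ or a column to its left. Translate $Q|_{S'}$ so that $W'$ lands on $W$. The result is a completion that sticks out of $\Lambda$, and so has a false window, a contradiction. Thus $W'=W$, and $W$ is clean.

If a window of the top-left box is clean, then so is every square $S\subseteq\Lambda$ of side $k+1$ containing it, because $Q|_S$ is a completion. Cleanness therefore spreads from $W$ to the whole box. The same argument applies at the other three corners. ∎

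## 5. Frontiers are short

Given a rival, a *frontier window* of a box $B$ is a dirty window $W\subseteq B$ such that $W+e$ is a clean window in $B$ for some $e\in\{(\pm1,0),(0,\pm1)\}$. A *boundary box* is a box that meets the first or last row or column of $\Lambda$.

**Lemma 5.** *Whp, for every rival, no box has a chain of $2k$ frontier windows, and no boundary box has a chain of $k$ frontier windows.*

*Proof.* Suppose some rival $Q$ has such a chain in a box $B$, and let $E$ be the set of errors in the windows of the chain. On each of these windows, $P^E$ agrees with $Q$ and so shows a card of $P$. Since the windows are dirty, each of them has a source.

We claim that $|E|=O(k)$. Let $u$ be an error in a window $W$ such that $W+e$ is clean. Then $u\in W\setminus(W+e)$, so the cells $u+e,\dots,u+ke$ all lie in $W+e$, and none of them is an error. For a fixed $e$, errors with this property on a line parallel to $e$ are more than $k$ apart. Each such line of $B$ therefore contains at most $6$ of them, and $|E|\le 4\cdot6\cdot(6k+1)$.

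Since $|B|=O(k^2)$, there are only $2^{O(k\log k)}$ possibilities for the chain and the set $E$ in a given box. It now suffices to fix $B$, the chain and $E$, bound the probability that every window of the chain has a source, and sum. This event no longer refers to $Q$.

*Chains of length $2k$.* Either at least $3k/2$ of the windows have far sources, or at least $k/2$ have near sources. There are at most $2^{2k}$ choices for this subchain, and at most $n^2\le2^{k^2}$ boxes. By Lemma 3, the total probability is at most
$$2^{k^2+O(k\log k)}\Big(2^{-3\alpha k^2/2}+2^{-5k^2/4}\Big)=o(1),$$
since $3\alpha/2>1$.

*Chains of length $k$ in boundary boxes.* Either all $k$ windows have far sources, or one has a near source. There are at most $4n\le4\cdot2^{k^2/2}$ boundary boxes. By Lemma 3, the total probability is at most
$$2^{k^2/2+O(k\log k)}\Big(2^{-\alpha k^2}+2^{-k^2}\Big)=o(1).\qquad ∎$$

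## 6. Proof of Theorem 2(ii)

Assume the conclusions of Lemmas 4 and 5, and let $Q$ be a rival. The remaining argument is deterministic.

A *horizontal band* of a box is the union of $k$ consecutive rows of that box. *Vertical bands* are defined in the same way. A box has $5k+2$ bands in each direction. Windows taken from distinct vertical bands and listed from left to right form a chain, because the rightmost column of each is new. The same holds for horizontal bands listed from top to bottom.

**Step 1: every box has fewer than $2k$ dirty bands in each direction.**

Suppose a box has a clean band $H$, say a horizontal one. In each dirty vertical band, start from the window where that band crosses $H$, and slide it along the band towards an error. The first dirty window reached is a frontier window. These frontier windows form a chain, so by Lemma 5 fewer than $2k$ vertical bands are dirty. In particular, some vertical band is clean, and the same argument shows that fewer than $2k$ horizontal bands are dirty.

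So a box with one clean band satisfies the claim, and has at least two clean bands in each direction. Shifting it by one column within $\Lambda$ loses only one vertical band, and shifting it by one row loses only one horizontal band. The shifted box therefore also has a clean band. Starting from a corner box, which is clean by Lemma 4, we reach every box.

**Step 2: there are no errors.**

Suppose there is an error in row $i$ and column $j$. It lies in no corner box, so after exchanging rows and columns if necessary, we have $3k<j\le n-3k$. Let $B$ be the box whose middle column is $j$ and whose middle row is as close to $i$ as possible.

First suppose $3k<i\le n-3k$, so that $B$ is centred at $(i,j)$. The $3k$ rows of $B$ above row $i$ contain $2k+1$ horizontal bands, and by Step 1 one of these is clean. In each of the $k$ vertical bands containing $(i,j)$, slide a window down from this clean band until it first becomes dirty. This happens at the latest when its bottom row is row $i$. We obtain a chain of $k$ frontier windows, none of which extends below row $i$.

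Sliding up from below in the same way gives a chain of $k$ frontier windows, none of which extends above row $i$. The rightmost column of each window in this second chain has at least $k-1$ cells strictly below row $i$. These cells lie in no window of the first chain and in no earlier window of the second. So the first chain followed by the second is a chain of $2k$ frontier windows, contradicting Lemma 5.

If instead $i\le3k$ or $i>n-3k$, then $B$ is a boundary box. It still contains row $i$ and the $3k$ rows on one side of it. Sliding from that side gives a chain of $k$ frontier windows, again contradicting Lemma 5.

Hence $Q$ agrees with $P$ on all of $\Lambda$. This proves Theorem 2(ii), and with it Theorem 1. ∎
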